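\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{On the Instability of Poloidal and Predominantly Poloidal Magnetic Fields in Self-Gravitating Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear stability of magnetic stars is studied in ideal magnetohydrodynamics, with self-gravitation and a vacuum exterior. For every axisymmetric static equilibrium we bound from above the bottom of the spectrum at each azimuthal wave number $m$. The bound shows that every sufficiently weak purely poloidal field, of whatever shape, is unstable for all $m\geq2$. It also shows that stability requires $\int B_\theta^2/\sin^2\theta\leq4\int B_\phi^2/\sin^2\theta$, up to a term of fourth order in the field. This is a weighted form of the upper limit on the poloidal energy observed in simulations. Finally we prove that no rotation, rigid or differential, stabilizes a poloidal field of any strength which has a nondegenerate neutral line.\\

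Key Words and Phrases. Magnetic star. Energy principle. Poloidal field. Kink instability. Rotating star.

2020 Mathematics Subject Classification. 76E25, 76W05, 35Q85, 35P05, 85A30.
\end{abstract}

\section{Introduction}

A perfectly conducting gaseous star moves according to the equations
\begin{subequations}\label{MHD}
\begin{align}
&\partial_t\rho+\dv(\rho v)=0,\\
&\rho\big(\partial_tv+(v\cdot\nabla)v\big)+\nabla P+\rho\nabla\Phi=J\times B,\qquad J=\curl B,\\
&\partial_tP+v\cdot\nabla P+\gamma P\dv v=0,\\
&\partial_tB=\curl(v\times B),\qquad \dv B=0 .
\end{align}
\end{subequations}
They hold in the region $\D=\{\rho>0\}$. The density is $\rho$, the pressure $P$, the velocity $v$ and the magnetic field $B$, while $\Phi=-\G|x|^{-1}*\rho$ is the gravitational potential. The adiabatic exponent $\gamma$ may depend on the state of the gas. Outside $\D$ there is vacuum, where $\curl B=0$ and $\dv B=0$.

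Fix a static equilibrium. A displacement $\xi$ produces the Eulerian perturbations
\begin{equation}\label{pert}
\begin{gathered}
\delta\rho=-\dv(\rho\xi),\qquad \delta P=-\gamma P\dv\xi-\xi\cdot\nabla P,\\
Q=\curl(\xi\times B),\qquad \delta\Phi=-\G|x|^{-1}*\delta\rho ,
\end{gathered}
\end{equation}
and obeys $\partial_t^2\xi+L\xi=0$, where
\begin{equation}\label{L}
\rho L\xi=\nabla\delta P+\delta\rho\nabla\Phi+\rho\nabla\delta\Phi-(\curl Q)\times B-J\times Q .
\end{equation}

\begin{Notation}
The spherical coordinates are $(r,\theta,\phi)$, and $\varpi=r\sin\theta$, $z=x_3$. The components of $B$ along the corresponding unit vectors are $B_r,B_\theta,B_\phi,B_\varpi,B_z$. An axisymmetric field is called poloidal if $B_\phi=0$. The norm of $L^2(\R^3)$ is $\|\cdot\|_2$, and that of $\Hh=L^2(\D,\rho\,dx)^3$ is $\|\cdot\|$. The subspace $\Hh_m$ consists of the fields whose spherical components have the form $a(r,\theta)\cos m\phi+b(r,\theta)\sin m\phi$.
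\end{Notation}

We address three questions about these equations.

The first is whether every poloidal field is unstable. Markey and Tayler \cite{MT} and Wright \cite{Wright} found a kink instability by expanding around the neutral line, the circle about which the field lines close; see also \cite{VTG}. Flowers and Ruderman \cite{FR} gave another argument, which was made precise in \cite{MRA} for a dipolar exterior field. The general statement is widely believed, and the review \cite{Spruit} calls it most likely true. We know of no proof that is free of assumptions on the neutral line and on the exterior field.

The second is how much toroidal field is needed for stability. In the simulations of Braithwaite \cite{B09} the mode $m=2$ grows once the poloidal part carries more than about $80\%$ of the magnetic energy, and \cite{Becerra} confirms this value. The analytic estimates in \cite{Wright,MT,MRA} are local or concern particular models.

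The third is whether rotation can stabilize a poloidal field. Here the simulations disagree. Geppert and Rheinhardt \cite{GR} found stabilization by fast rotation, Braithwaite \cite{B07} found none, and Lander and Jones \cite{LJ} found that some modes are stabilized.

The answers to the first two questions involve the following integrals.

\begin{Definition}
For an axisymmetric equilibrium with centre of mass at the origin, set
$$
\Pol=\int_{\R^3}\frac{B_\theta^2}{\sin^2\theta}\,dx,\qquad
\Tor=\int_{\R^3}\frac{B_\phi^2}{\sin^2\theta}\,dx,\qquad
\Sph=-\int_{\R^3}\partial_\theta\rho\,\partial_\theta\Phi\,dx .
$$
\end{Definition}

Our main result is that the wave number $m$ is unstable whenever
\begin{equation}\label{crit}
(m^2-1)\Big(\frac{\Pol}{m^2}-\Tor\Big)>\Sph ,
\end{equation}
and that $0\leq\Sph\leq K\|J\times B\|_2^2$, where $K$ depends only on the maximal density and a lower bound for the attraction towards the axis. The left side of \eqref{crit} is quadratic in $B$, and the bound for the right side is quartic. So the first question has an affirmative answer for weak fields, the regime in which it was raised, and for the second we get a necessary condition valid for all shapes.\\

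Section 2 defines the class of equilibria, constructs equilibria with a prescribed field, and proves the bound for $\Sph$. Section 3 realizes $L$ as a self-adjoint operator. In Section 4 we prove \eqref{crit} and draw the consequences, Theorems \ref{Th.pol} and \ref{Th.mix}. Section 5 answers the third question in the negative for every field with a nondegenerate neutral line. There the strength of the field is arbitrary. The cases that remain open are listed at the end.

\section{Axisymmetric equilibria and their departure from spherical symmetry}

\begin{Definition}\label{Def.adm}
An axisymmetric triple $(\rho,P,B)$ is an admissible equilibrium if

1) $\rho,P\in C_0^1(\R^3)$ are nonnegative and are positive exactly on $\D$, whose closure is $C^1$-diffeomorphic to a closed ball;

2) $B\in C^1(\R^3)\cap L^2(\R^3)$, $\dv B=0$, and $J=0$ outside $\D$;

3) the centre of mass is the origin, and
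\begin{equation}\label{eq}
\nabla P+\rho\nabla\Phi=f:=J\times B .
\end{equation}
The exponent $\gamma$ is any positive axisymmetric function in $C^1(\overline{\D})$.
\end{Definition}

Far from the star $B$ is the gradient of a harmonic function without monopole term. Moreover $(e_\phi\cdot\nabla)B=(B_\varpi e_\phi-B_\phi e_\varpi)/\varpi$. Hence
\begin{equation}\label{decay}
|B|+(1+r)|\nabla B|\leq\frac{C}{(1+r)^{3}},\qquad |B_\varpi|+|B_\phi|\leq\frac{C\varpi}{(1+r)^{4}} .
\end{equation}
Since $B_\theta/\sin\theta=zB_\varpi/\varpi-B_z$, both $\Pol$ and $\Tor$ are finite. If $\Pol=0$, then $\dv B=0$ gives $\partial_r(r^2B_r)=0$, and so $B_r=0$. Thus $\Pol>0$ for every nonzero poloidal field.

\subsection{Equilibria with a prescribed field}

Barotropic magnetic stars were constructed in \cite{FLS,JSW}. Without the barotropic constraint the shape of the field is almost free, as the next theorem shows. It serves only to provide examples.

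Let $1<\nu<5$, and let $u_0$ be the radial solution of $-\triangle u_0=4\pi\G(u_0)_+^\nu$ with $u_0(0)=1$. This Lane-Emden function satisfies $u_0'<0$ for $r>0$ and has a zero $R_0$.

\begin{Theorem}\label{Th.ex}
Let $b\in C^\infty(\R^3)\cap L^2(\R^3)$ be axisymmetric and divergence free, with $\curl b$ compactly supported in $\{0<r<R_0\}$. Suppose that $F=(\curl b)\times b$ has no $\phi$-component and is symmetric under $z\mapsto-z$. Then for all small $\e$ there is an admissible equilibrium with $B=\e b$. It is smooth in $\D$, and near $\partial\D$ it has $J=0$ and $P=\rho^{1+1/\nu}/(\nu+1)$. As $\e\to0$, $\rho\to(u_0)_+^\nu$ in $C^{1/2}$.
\end{Theorem}

Proof. Let $X$ be the space of axisymmetric $C^1$ functions on $\{r\leq2R_0\}$ that are even in $z$. Fix $0<s_1<s_2<1$ such that $\curl b$ is supported in $\{s_1<u_0<s_2\}$. For $u\in X$ close to $u_0$, the level surfaces $u=s\in[s_1,s_2]$ are graphs $r=\varrho(s,\theta)$. On them define, integrating at fixed $s$,
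\begin{align*}
p[u]&=\int_{\pi/2}^\theta(F_r\,\partial_\theta\varrho+\varrho F_\theta)\,d\theta',\\
\tau[u]&=(F_r\,\partial_s\varrho)\big|_{\theta=\pi/2}+\int_{\pi/2}^\theta\big(\partial_\theta F_r-\partial_r(rF_\theta)\big)\,\partial_s\varrho\,d\theta' ,
\end{align*}
and let both vanish elsewhere. These functions are even in $\theta$ about $0$, $\pi/2$ and $\pi$. Near $u_0$ the map $u\mapsto\tau[u]$ is continuous and bounded from $X$ to $C^0$. If $u\in C^2$, differentiation in the coordinates $(s,\theta)$ gives $F=\nabla p+\tau\nabla u$. Therefore
$$
\rho=u_+^\nu-\e^2\tau[u],\qquad P=\frac{u_+^{\nu+1}}{\nu+1}+\e^2p[u]
$$
satisfy $\nabla P-\rho\nabla u=\e^2F$. It remains to solve $u=1+\mathcal N\rho$, where $\mathcal N\rho=\Phi(0)-\Phi$; this normalization is that of \cite{JM}. The operator $\mathcal N:C^0\to C^1$ is compact.

We claim that $Tw=w-\mathcal N(\nu(u_0)_+^{\nu-1}w)$ is injective on $X$, and hence invertible. If $Tw=0$, then $w$ extends to a solution of $-\triangle w=4\pi\G\nu(u_0)_+^{\nu-1}w$ on $\R^3$. Its radial part is a regular solution vanishing at $0$, so it is zero. Its Legendre coefficient $w_l$ of even degree $l\geq2$ is $O(r^l)$ at $0$ and $O(r^{-l-1})$ at infinity. The function $u_0'$ solves the radial equation of degree $1$. Dividing by it, as in \cite{Lebovitz} and \cite[Section 4.2]{Makino}, we find
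$$
\int_0^\infty\Big(r^2(u_0')^2\big|(w_l/u_0')'\big|^2+(l+2)(l-1)w_l^2\Big)dr=0 ,
$$
so $w_l=0$.

For $w=u-u_0$ the equation now reads $w=T^{-1}\mathcal N\big(o(\|w\|_X)-\e^2\tau[u_0+w]\big)$. The right side is a continuous compact map of a ball of radius $C\e^2$ into itself, so Schauder's theorem gives a solution. It is bounded in $C^{1,1/2}$. Hence $\tau[u]$ is bounded in $C^{1/2}$, which gives the convergence of $\rho$. Since $\tau$ loses only one derivative, elliptic regularity gives $u\in C^2$, and $u\in C^\infty$ where $u>0$. Finally $p$ and $\tau$ are supported in $\{u\geq s_1\}$, so for small $\e$ both $\rho$ and $P$ are positive exactly on $\{u>0\}$. $\square$

\subsection{An estimate of $\Sph$}

We return to a general admissible equilibrium. Choose $R$ with $\D\subset\{r<R\}$, and set
$$
M=\int\rho\,dx,\qquad\rho_*=\max\rho,\qquad h=\frac{\partial_\varpi\Phi}{\varpi},\qquad\kappa=\min_{r\leq R}h .
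$$
We have $\Phi\in C^2$, $\nabla^3\Phi\in L^2$ and $h=\int_0^1(\partial_1^2\Phi)(tx_1,x_2,x_3)\,dt$. So $h$ is continuous and $\nabla h\in L^2$.

The condition $\kappa>0$ says that gravity pulls towards the axis. It holds whenever $\partial_\varpi\rho\leq0$, by the maximum principle and Hopf's lemma for $\partial_1\Phi$ in $\{x_1>0\}$. For a spherical star with nonincreasing density, $\kappa=\G M/R^3$. Also $\kappa$ depends continuously on $\rho\in C^{1/2}$, so it is bounded below for the stars of Theorem \ref{Th.ex}.

\begin{Lemma}\label{Lem.HP}
There is an absolute constant $C$ with the following property. For every axisymmetric $Z\in H^1(\{r<R\})$ there is a number $Z_0$ such that
$$
\int_{r<R}|Z-Z_0|^2dx\leq C\int_{r<R}\varpi^2|\nabla Z|^2dx .
$$
\end{Lemma}

Proof. By scaling and density, let $R=1$ and let $Z$ be smooth. The field $X=(x_1,x_2,0)-\varpi^2x$ is tangent to the unit sphere, and satisfies $|X|\leq2\varpi$ and $\dv X=2-5\varpi^2$. For $Y=Z-Z_0$ the identity $\int\dv(Y^2X)=0$ therefore gives
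$$
\int Y^2\leq5\int\varpi^2Y^2+4\int\varpi^2|\nabla Z|^2 .
$$
If $\varpi$ is regarded as the radius in $\R^4$, then $\varpi^2dx$ is a multiple of Lebesgue measure on the unit ball of $\R^5$. Poincar\'e's inequality on that ball bounds the first term on the right for a suitable $Z_0$. $\square$

\begin{Theorem}\label{Th.S}
Every admissible equilibrium with $\kappa>0$ satisfies
\begin{equation}\label{K}
0\leq\Sph\leq K\|J\times B\|_2^2,\qquad K=C_*\frac{\G^4\rho_*^3}{\kappa^5},
\end{equation}
where $C_*$ is an absolute constant.
\end{Theorem}

Proof. In this proof $C$ denotes absolute constants. Consider the derivatives of $\Phi$ along a translation and along a rotation,
$$
U=\partial_1\Phi=x_1h,\qquad V=x_3\partial_1\Phi-x_1\partial_3\Phi=\cos\phi\,\partial_\theta\Phi .
$$
They satisfy $\triangle U=4\pi\G\,\partial_1\rho$ and $\triangle V=4\pi\G(x_3\partial_1\rho-x_1\partial_3\rho)$. In particular
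\begin{equation}\label{SV}
\Sph=\frac{1}{2\pi\G}\|\nabla V\|_2^2\geq0 .
\end{equation}
We divide $V$ by $U$, which is a nonlinear version of the device of \cite{Lebovitz} used above.

The maximum principle for $U-\kappa R^3x_1/r^3$ in $\{r>R,\ x_1>0\}$ shows that $h\geq\kappa R^3/r^3$ for $r\geq R$. So $h>0$ everywhere. Letting $r\to\infty$ we also get $\kappa R^3\leq\G M$, and hence
\begin{equation}\label{mu}
\mu:=\frac{\G\rho_*}{\kappa}\geq\frac{\rho_*R^3}{M}\geq\frac{3}{4\pi} .
\end{equation}
Thus $V=ZU$, where $Z=z-\partial_3\Phi/h$ is axisymmetric, continuous and locally in $H^1$. By the multipole expansion, $Z=O(1)$ and $\nabla Z=O(r^{-1})$ at infinity. Consequently no boundary terms arise in the integrations by parts below.

Taking the curl of \eqref{eq}, we obtain in the sense of distributions
\begin{align}
\dv(U^2\nabla Z)=U\triangle V-V\triangle U
&=4\pi\G\,x_1(\partial_1\rho\,\partial_3\Phi-\partial_3\rho\,\partial_1\Phi)\nonumber\\
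&=4\pi\G\,x_1(\partial_1f_3-\partial_3f_1).\label{Z}
\end{align}
Let $Y=Z-Z_0$ be as in Lemma \ref{Lem.HP}. Write $A=\|U\nabla Z\|_2$, and $\|\cdot\|_R$ for the norm of $L^2(\{r<R\})$. Averaging in $\phi$ gives $A^2\geq\frac12\kappa^2\|\varpi\nabla Z\|_R^2$. Testing \eqref{Z} with $Y$ gives
$$
A^2=4\pi\G\int\big(f_3Y+x_1(f_3\partial_1Y-f_1\partial_3Y)\big)dx\leq C\G\|f\|_2\|\varpi\nabla Z\|_R .
$$
It follows that
\begin{equation}\label{AY}
A\leq\frac{C\G}{\kappa}\|f\|_2,\qquad\|Y\|_R\leq\frac{C\G}{\kappa^2}\|f\|_2 .
\end{equation}

Next let $V_0=YU=V-Z_0U$. Then
\begin{align*}
\|\nabla V_0\|_2^2-A^2&=\int\nabla U\cdot\nabla(Y^2U)\,dx=4\pi\G\int\rho\,Y(\partial_1V_0+U\partial_1Y)\,dx\\
&\leq4\pi\G\rho_*\|Y\|_R\big(\|\nabla V_0\|_2+A\big).
\end{align*}
By \eqref{mu} and \eqref{AY},
\begin{equation}\label{V0}
\|\nabla V_0\|_2\leq A+4\pi\G\rho_*\|Y\|_R\leq\frac{C\mu\G}{\kappa}\|f\|_2 .
\end{equation}

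It remains to estimate $Z_0$. Take $\zeta\in C_0^\infty$ equal to $x_1$ on $\{r\leq R\}$, with $\|\nabla\zeta\|_2\leq CR^{3/2}$. Because $\int x_3\rho\,dx=0$,
$$
-\int\nabla\zeta\cdot\nabla V_0\,dx=\int x_1\triangle V_0\,dx=4\pi\G MZ_0 .
$$
Also $\|\nabla U\|_2\leq4\pi\G\|\rho\|_2\leq4\pi\G(\rho_*M)^{1/2}$. With \eqref{mu} these give $|Z_0|\|\nabla U\|_2\leq C\mu^{1/2}\|\nabla V_0\|_2$. Hence $\|\nabla V\|_2\leq C\mu^{3/2}\G\kappa^{-1}\|f\|_2$ by \eqref{V0}, and \eqref{K} follows from \eqref{SV}. $\square$

\section{The energy form and its self-adjoint operator}

Call $\xi$ smooth if it is the restriction to $\D$ of a real field in $C^\infty(\R^3)$. For such $\xi$ let $\delta B$ be the field of least $L^2(\R^3)$ norm among all divergence-free fields equal to $Q$ in $\D$. In the vacuum it is the potential field with the same normal component as $Q$ on $\partial\D$.

The energy form of \cite{BFKK}, with self-gravitation included, is
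\begin{align}
W[\xi,\eta]={}&\int_\D\Big(-\delta_\xi P\,\dv\eta+\delta_\xi\rho\;\eta\cdot\nabla\Phi+J\cdot(\eta\times Q_\xi)\Big)dx\nonumber\\
&+\int_{\R^3}\Big(\delta_\xi B\cdot\delta_\eta B-\frac{1}{4\pi\G}\nabla\delta_\xi\Phi\cdot\nabla\delta_\eta\Phi\Big)dx .\label{W}
\end{align}
There is no surface term, because $P+|B|^2/2$ is $C^1$ across $\partial\D$. For $\eta\in C_0^\infty(\D)$, $W[\xi,\eta]$ is the pairing of \eqref{L} with $\eta$. The form is symmetric: integration by parts turns $W[\xi,\eta]-W[\eta,\xi]$ into $\int(\nabla P+\rho\nabla\Phi-f)\cdot[\xi,\eta]\,dx=0$, where $[\xi,\eta]=(\xi\cdot\nabla)\eta-(\eta\cdot\nabla)\xi$. We write $W[\xi]=W[\xi,\xi]$.

\begin{Definition}
Let $\lambda_m$ be the infimum of $W[\xi]/\|\xi\|^2$ over all smooth nonzero $\xi\in\Hh_m$. The wave number $m$ is unstable if $\lambda_m<0$. The equilibrium is stable if $W\geq0$.
\end{Definition}

This is the usual energy principle \cite{BFKK,LMP}. To obtain growing solutions from it we impose a condition at the surface. The estimates of Section 4 do not use this condition.

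\begin{Assumption}\label{Ass}
The Schwarzschild discriminant $\mathcal A=\nabla\rho/\rho-\nabla P/(\gamma P)$ is bounded in $\D$, and $|J|^2\leq C\rho P$.
\end{Assumption}

The stars of Theorem \ref{Th.ex} satisfy it if $\gamma=1+1/\nu$ near the surface.

\begin{Theorem}\label{Th.sa}
Under Assumption \ref{Ass} the form $W$ is closable and bounded below in $\Hh$, and so defines a self-adjoint realization of $L$. The bottom of its spectrum on $\Hh_m$ is $\lambda_m$. If $s>0$ and $\lambda_m<-s^2$, then $\partial_t^2\xi+L\xi=0$ has a nonzero solution in $\Hh_m$ with $\|\xi(t)\|\geq e^{st}\|\xi(0)\|$ for all $t\geq0$.
\end{Theorem}

Proof. From \eqref{pert} and \eqref{eq},
$$
-\delta P\dv\xi+\delta\rho\,\xi\cdot\nabla\Phi=\frac{(\delta P)^2}{\gamma P}+\frac{\delta P}{\gamma P}\,\xi\cdot f-\rho(\xi\cdot\mathcal A)(\xi\cdot\nabla\Phi).
$$
Let $W_0[\xi]=\int_\D(\delta P)^2/(\gamma P)\,dx+\|\delta B\|_2^2$. Assumption \ref{Ass} and the bound $\|\nabla\delta\Phi\|_2\leq4\pi\G\|\rho\xi\|_2$ give
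\begin{equation}\label{rel}
\big|W[\xi]-W_0[\xi]\big|\leq\tfrac12W_0[\xi]+C\|\xi\|^2 .
\end{equation}

The form $W_0$ is closable. Indeed, suppose $\xi_k\to0$ in $\Hh$ and $W_0[\xi_k-\xi_l]\to0$. Then $\delta P_k/\sqrt{\gamma P}$ and $\delta B_k$ converge in $L^2$. The limits vanish in $\D$, since $\delta P_k$ and $Q_k$ tend to $0$ there as distributions. By minimality, each $\delta B_k$ is orthogonal to all divergence-free fields vanishing in $\D$. The limit of $\delta B_k$ is such a field, so it is zero.

By \eqref{rel} and \cite[Chapter VI, Theorems 1.33 and 2.6]{Kato}, $W$ is closable and bounded below, and its closure defines a self-adjoint operator. Rotations about the axis preserve $W$ and the class of smooth fields. So $\Hh_m$ reduces $L$, and the bottom of the spectrum there is $\lambda_m$. Finally take $\xi_0\neq0$ in $\Hh_m$ with spectral support in $[\lambda_m,-s^2]$, and put $\xi(t)=\exp(t\sqrt{-L})\xi_0$. $\square$

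\section{Perturbations obtained by modulating a rigid rotation}

For $m\geq1$ let $\psi_m=m^{-1}\varpi\sin m\phi$, and consider
\begin{equation}\label{xim}
\xi_m=\nabla\psi_m\times x=r\cos m\phi\;e_\theta-\frac{z}{m}\sin m\phi\;e_\phi .
\end{equation}
This field is divergence free and tangent to the spheres about the origin. For $m=1$ it is the rigid rotation $e_2\times x$, which cannot change the magnetic energy. We shall find the energy of $\xi_m$ by comparing it with $\xi_1$.

For a divergence-free $\xi$ defined on $\R^3$, or off the axis, let $Q=(B\cdot\nabla)\xi-(\xi\cdot\nabla)B$ in the vacuum as well as in the star, and put
$$
\mathcal M[\xi]=\int_{\R^3}\big(|Q|^2+J\cdot(\xi\times Q)\big)dx .
$$

\begin{Lemma}\label{Lem.M}
For every $m\geq1$,
$$
\mathcal M[\xi_m]=\frac{m^2-1}{2}\Big(\Tor-\frac{\Pol}{m^2}\Big).
$$
\end{Lemma}

Proof. First let $m=1$. The operator $\Lambda F=e_2\times F-(\xi_1\cdot\nabla)F$ is skew-symmetric in $L^2$, and equals $\curl(\xi_1\times F)$ when $\dv F=0$. We have $Q=\Lambda B$. If $B$ is smooth, then
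$$
\int J\cdot(\xi_1\times Q)\,dx=\int B\cdot\Lambda Q\,dx=-\int|Q|^2dx ,
$$
the boundary terms vanishing by \eqref{decay}. If $B$ is only $C^1$, mollify it with a radial kernel. This leaves $B$ unchanged for large $r$, where it is harmonic, and the mollified fields converge in $C^1$. So $\mathcal M[\xi_1]=0$.

For general $m$ we compute the Lie bracket $Q=[B,\xi_m]$ in the coordinate basis. There
$$
\xi_m=\cos m\phi\;\partial_\theta-\frac{\sin m\phi}{m}\cot\theta\;\partial_\phi,\qquad B=B^r\partial_r+B^\theta\partial_\theta+B^\phi\partial_\phi ,
$$
where $B^r=B_r$, $B^\theta=B_\theta/r$ and $B^\phi=B_\phi/\varpi$ do not depend on $\phi$. Hence
\begin{equation}\label{Qm}
Q=\cos m\phi\;Q_0+\frac{\sin m\phi}{\sin\theta}\Big(-mB_\phi\,e_\theta+\frac{B_\theta}{m}\,e_\phi\Big).
\end{equation}
Here $Q_0=-\sum_i(\partial_\theta B^i)\partial_i-B^\phi\cot\theta\,\partial_\phi$ is axisymmetric and independent of $m$. By \eqref{xim} and \eqref{Qm}, the averages over $\phi$ are
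\begin{align*}
\big\langle|Q|^2\big\rangle&=\frac12\Big(|Q_0|^2+\frac{m^2B_\phi^2+m^{-2}B_\theta^2}{\sin^2\theta}\Big),\\
\big\langle J\cdot(\xi_m\times Q)\big\rangle&=\frac12\,J\cdot\Big(re_\theta\times Q_0+\frac{zB_\phi}{\sin\theta}\,e_\phi\times e_\theta\Big).
\end{align*}
The second does not depend on $m$. Therefore
$$
\mathcal M[\xi_m]-\mathcal M[\xi_1]=\tfrac12(m^2-1)\Tor+\tfrac12(m^{-2}-1)\Pol .\qquad\square
$$

For $m\geq2$ the field $\xi_m$ is discontinuous on the axis, so we regularize it. Take $\chi\in C^\infty(\R)$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
$$
\psi^d=\chi(\varpi/d)\,\psi_m,\qquad\xi^d=\nabla\psi^d\times x .
$$
Then $\xi^d$ is smooth on $\R^3$ and divergence free, lies in $\Hh_m$, and equals $\xi_m$ for $\varpi>2d$. The function $\psi^d$ depends only on $(x_1,x_2)$. It satisfies $|\nabla\psi^d|\leq C$ and $|\nabla^2\psi^d|\leq C/\varpi$, uniformly in $d$. Consequently $|\xi^d|\leq Cr$, and by \eqref{decay}
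$$
|Q^d|\leq C\Big(r\,\frac{|B_\varpi|+|B_\phi|}{\varpi}+|B|+r|\nabla B|\Big)\leq\frac{C}{(1+r)^3} .
$$
Dominated convergence gives $\mathcal M[\xi^d]\to\mathcal M[\xi_m]$ as $d\to0$.

Now $Q^d$ is a divergence-free extension of $Q^d|_\D$, so $\|\delta B\|_2\leq\|Q^d\|_2$. The last term of \eqref{W} is nonpositive, and $\dv\xi^d=0$. Thus
$$
W[\xi^d]\leq\mathcal M[\xi^d]-\int(\xi^d\cdot\nabla\rho)(\xi^d\cdot\nabla\Phi)\,dx .
$$
As $d\to0$ the right side tends to $\mathcal M[\xi_m]+\frac12\Sph$, because $\xi_m\cdot\nabla=\cos m\phi\,\partial_\theta$ on axisymmetric functions. Also $\|\xi^d\|^2\to\frac12\int\rho(r^2+z^2/m^2)\,dx$. Together with Lemma \ref{Lem.M}, this proves the following.

\begin{Theorem}\label{Th.main}
For every admissible equilibrium and every $m\geq1$,
\begin{equation}\label{main}
\lambda_m\int\rho\Big(r^2+\frac{z^2}{m^2}\Big)dx\leq(m^2-1)\Big(\Tor-\frac{\Pol}{m^2}\Big)+\Sph .
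\end{equation}
In particular, \eqref{crit} implies that the wave number $m$ is unstable.
\end{Theorem}

No smallness has been assumed here, and $\gamma$ does not enter.

\subsection{Case $B_\phi=0$}

\begin{Theorem}\label{Th.pol}
Let an admissible equilibrium with $\kappa>0$ carry a nonzero poloidal field such that
\begin{equation}\label{weak}
8K\|J\times B\|_2^2\leq\Pol .
\end{equation}
Then every wave number $m\geq2$ is unstable, and
$$
\lambda_m\leq-\frac{\Pol}{2\int\rho r^2dx}\qquad\text{for all }m\geq2 .
$$
\end{Theorem}

Proof. We have $\Tor=0$ and $\Pol>0$. By Theorem \ref{Th.S}, the right side of \eqref{main} is at most $-\frac34\Pol+\frac18\Pol=-\frac58\Pol$. The integral on the left is at most $\frac54\int\rho r^2dx$. $\square$\\

For $B=\e b$ the two sides of \eqref{weak} are proportional to $K\e^4$ and to $\e^2$. So, among stars with $\rho_*$ and $1/\kappa$ bounded, every poloidal shape $b$ is unstable at all small amplitudes. If $b$ varies on the scale of the star, \eqref{weak} asks that the magnetic energy be small compared with the gravitational energy. The growth rate is at least a global Alfv\'en frequency, however strong the stratification is.

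\subsection{Case $B_\phi\neq0$}

Combining Theorems \ref{Th.S} and \ref{Th.main} for a general field, we obtain the necessary condition announced in the Introduction.

\begin{Theorem}\label{Th.mix}
Let an admissible equilibrium have $\kappa>0$. If $m\geq2$ and $\lambda_m\geq0$, then
$$
\Pol\leq m^2\Tor+\frac{m^2}{m^2-1}K\|J\times B\|_2^2 .
$$
In particular, if the equilibrium is stable, then
\begin{equation}\label{quarter}
\int_{\R^3}\frac{B_\theta^2}{\sin^2\theta}\,dx\leq4\int_{\R^3}\frac{B_\phi^2}{\sin^2\theta}\,dx+\frac43K\|J\times B\|_2^2 .
\end{equation}
\end{Theorem}

Thus a field of fixed shape and small amplitude is unstable at the wave number $m\geq2$ if $\Pol/(\Pol+\Tor)>m^2/(m^2+1)$. This threshold is $0.8$ for $m=2$ and $0.9$ for $m=3$.\\

{\bf Historical Remarks}\\

In the simulations of \cite{B09}, as summarized in \cite[Section 1]{MRA}, an $m=2$ mode with mainly latitudinal motion appears when the poloidal energy fraction exceeds $0.8$, and higher modes appear beyond $0.9$. These are the numbers just obtained, and \eqref{xim} is a motion of that kind. The quantities are not identical, however: $\Pol$ and $\Tor$ carry the weight $\sin^{-2}\theta$, and $\Pol$ omits $B_r$. We do not prove the unweighted rule, nor that \eqref{quarter} is sharp.

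That the energy of a poloidal field decreases with $m$ goes back to \cite{BFKK}. Flowers and Ruderman \cite{FR} already used rigid rotations, turning the two halves of the star in opposite directions. For purely toroidal fields, Gusakov et al.\ \cite[eq.~(49)]{Gusakov} computed the leading-order energy of horizontal displacements, and the term $(m^2-1)\Tor$ agrees with their formula.

\section{Instability of rotating stars}

We now take a solution of \eqref{MHD} that is steady in a frame rotating with constant angular velocity $\Omega\in\R^3$. Let $v$ be its velocity in that frame. The density is bounded and has bounded support. No symmetry and no smallness are assumed. Put
$$
a=(v\cdot\nabla)v+2\Omega\times v,\qquad g=\nabla\Phi+\Omega\times(\Omega\times x)+a,\qquad\Pi=P+\tfrac12|B|^2 .
$$
The balance of forces is
\begin{equation}\label{steady}
\nabla\Pi+\rho g=(B\cdot\nabla)B .
\end{equation}
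With $D_t=\partial_t+v\cdot\nabla$, the linearized equation of \cite{FrR} is $\mathcal L\xi=0$, where
\begin{align}
\mathcal L\xi={}&D_t^2\xi+2\Omega\times D_t\xi-(\xi\cdot\nabla)a+\nabla\delta\Phi\nonumber\\
&+\rho^{-1}\big(\nabla\delta\Pi+\delta\rho\,g-(B\cdot\nabla)Q-(Q\cdot\nabla)B\big).\label{Lrot}
\end{align}
The perturbations are given by \eqref{pert}, and
\begin{equation}\label{dPi}
\delta\Pi=\delta P+B\cdot Q=-(\gamma P+|B|^2)\dv\xi-\xi\cdot\nabla\Pi+B\cdot(B\cdot\nabla)\xi .
\end{equation}
Because of the Coriolis term, negative energy no longer implies growth. We construct approximate growing modes instead.

\begin{Definition}
A point $x_0\in\D$ is an elliptic null point if the steady state, including $\gamma$, is $C^\infty$ near $x_0$, if $B(x_0)=0$, and if $N=(\partial_jB_i(x_0))$ has the eigenvalues $0,\pm i\omega$ with $\omega>0$. We write $E$ for the range of $N$, which is a plane, and $n$ for its unit normal.
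\end{Definition}

\begin{Theorem}\label{Th.rot}
Let $x_0$ be an elliptic null point at which $v=0$, $\nabla v=0$ and $\Omega\cdot n=0$. Put $\sigma=\omega/\sqrt{\rho(x_0)}$.

1) For small $\e>0$ there are $\xi_\e\in C_0^\infty(\D;\mathbb C^3)$, with supports shrinking to $x_0$, such that $\|\xi_\e\|=1$ and $\|e^{-\sigma t}\mathcal L(e^{\sigma t}\xi_\e)\|\leq C\e$.

2) If $\beta<\sigma$, there is no constant $C$ such that
\begin{equation}\label{Duh}
\|\xi(t)\|\leq C\int_0^te^{\beta(t-s)}\|\mathcal L\xi(s)\|\,ds\qquad(t\geq0)
\end{equation}
holds for all smooth $\xi$ that vanish for $t\leq0$ and are supported near $x_0$.
\end{Theorem}

By Duhamel's formula, \eqref{Duh} would follow from a bound $Ce^{\beta t}$ for the map from the initial velocity to $\xi(t)$. So no such bound holds, whatever boundary conditions are imposed.\\

Proof. {\it Step 1: the direction of the displacement.} In this step all quantities are evaluated at $x_0$. There $\nabla a=0$, so $H=\nabla^2\Pi+\rho\nabla g$ is symmetric. Differentiating \eqref{steady} gives
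\begin{equation}\label{H}
Hy=N^2y-(y\cdot\nabla\rho)\,g\qquad(y\in\R^3).
\end{equation}
Choose a unit vector $e\in E$ with $e\cdot g=0$. Then also $e\cdot\nabla\Pi=0$, by \eqref{steady}. Since $N^2=-\omega^2$ on $E$, for every $y\in E$ we have $y\cdot He=e\cdot Hy=-\omega^2e\cdot y$. So $He+\omega^2e$ is parallel to $n$. So is $\Omega\times e$, because $\Omega$ and $e$ lie in $E$. Hence there is a number $\alpha$ with
\begin{equation}\label{alpha}
\rho\sigma^2e+2\rho\sigma\,\Omega\times e+He+\alpha n=0 .
\end{equation}

{\it Step 2: wave packets.} Write $y=x-x_0$. Averaging $|y|^2$ over the periodic group $e^{tN}$ gives a positive definite quadratic form $q$ with $Ny\cdot\nabla q=0$. Let $\Oo_j$ be the class of families $e^{in\cdot y/\e^3}w_\e(y)$, where $w_\e$ is smooth, is supported in $\{q\leq\e^4\}$, and satisfies $|\nabla^kw_\e|\leq C_k\e^{j-2k}$ for all $k$.

Multiplication by a smooth function vanishing to order $k$ at $x_0$ maps $\Oo_j$ into $\Oo_{j+2k}$. The field $B$ vanishes to first order, while $v$ and $n\cdot B$ vanish to second order. So for $F\in\Oo_j$,
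\begin{equation}\label{rules}
\nabla F-i\e^{-3}nF\in\Oo_{j-2},\qquad(v\cdot\nabla)F\in\Oo_{j+1},\qquad(B\cdot\nabla)F\in\Oo_j .
\end{equation}
Fix $\chi\in C_0^\infty((-1,1))$ with $\chi(0)=1$, and let
$$
\varphi=e^{in\cdot y/\e^3}\chi(q/\e^4)\in\Oo_0 .
$$
Since $Ny\cdot\nabla q=0$ and $B-Ny$ vanishes to second order, $\varphi$ has the better property $(B\cdot\nabla)\varphi\in\Oo_1$.

{\it Step 3: the total pressure.} We claim that there is $\xi\in\varphi e+\Oo_1$ such that
\begin{equation}\label{res}
\mathcal R[\xi]:=\delta\Pi[\xi]+i\e^3\alpha\varphi\in\Oo_4 .
\end{equation}
Since $e\cdot n=0$, we have $\mathcal R[\varphi e]\in\Oo_{-2}$. Let $c=(\gamma P)(x_0)>0$. By \eqref{dPi} and \eqref{rules},
$$
\delta\Pi[Fn]\in-i\e^{-3}cF+\Oo_{j-2}\qquad\text{for }F\in\Oo_j .
$$
So if $\mathcal R[\xi]\in\Oo_{j-3}$, then $F=-i\e^3\mathcal R[\xi]/c$ lies in $\Oo_j$, and $\mathcal R[\xi+Fn]\in\Oo_{j-2}$. Applying this for $j=1,\dots,6$ proves the claim.

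{\it Step 4: the remaining terms.} From \eqref{res} and \eqref{rules},
$$
\delta\Pi\in\Oo_3,\qquad\nabla\delta\Pi\in\alpha\varphi n+\Oo_1 .
$$
Solving \eqref{dPi} for $\dv\xi$ and using $e\cdot\nabla\Pi(x_0)=0$, we get $\dv\xi\in\Oo_1$. Consequently
\begin{align*}
\delta\rho&\in-\big(e\cdot\nabla\rho(x_0)\big)\varphi+\Oo_1,\\
Q=(B\cdot\nabla)\xi-(\xi\cdot\nabla)B-B\dv\xi&\in-\varphi Ne+\Oo_1 .
\end{align*}
It follows that $(B\cdot\nabla)Q\in\Oo_1$. By \eqref{H} it also follows that
$$
\delta\rho\,g-(Q\cdot\nabla)B\in\varphi He+\Oo_1 .
$$
The terms of \eqref{Lrot} containing $v\cdot\nabla$ or $\nabla a$ lie in $\Oo_1$. The leading terms therefore cancel by \eqref{alpha}, and
$$
e^{-\sigma t}\mathcal L(e^{\sigma t}\xi)\in\nabla\delta\Phi+\Oo_1 .
$$
The support of $\xi$ has volume $O(\e^6)$. So $\|\xi\|$ is of exact order $\e^3$, and elements of $\Oo_1$ have norm $O(\e^4)$. By Sobolev's inequality, $\|\nabla\delta\Phi\|_2\leq C\|\delta\rho\|_{L^{6/5}}=O(\e^5)$. This proves 1) with $\xi_\e=\xi/\|\xi\|$.

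{\it Step 5: proof of 2).} Take a smooth $\vartheta(t)$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Then
$$
\mathcal L(\vartheta e^{\sigma t}\xi_\e)=\vartheta\,\mathcal L(e^{\sigma t}\xi_\e)+e^{\sigma t}\Big(\vartheta''\xi_\e+2\vartheta'\big(\sigma\xi_\e+(v\cdot\nabla)\xi_\e+\Omega\times\xi_\e\big)\Big).
$$
The last term vanishes for $t\geq1$, and by \eqref{rules} it is bounded in $\Hh$ uniformly in $\e$. Inserting this in \eqref{Duh} and letting $\e\to0$ would give $e^{\sigma t}\leq C'e^{\beta t}$ for all $t\geq1$, which is false. $\square$

\begin{Corollary}
Let $B=\nabla\Psi\times\nabla\phi$ be poloidal, and let the flux function $\Psi(\varpi,z)$ have a nondegenerate local extremum at $(\varpi_0,z_0)$, where $\varpi_0>0$. Suppose the steady state is smooth near the corresponding circle. Suppose also that either

a) the star rotates about the magnetic axis with an arbitrary angular velocity $\tilde\Omega(\varpi,z)$, or

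b) the star rotates rigidly about an axis of arbitrary inclination.

Then the conclusions of Theorem \ref{Th.rot} hold with
$$
\sigma^2=\frac{\det\nabla^2_{\varpi,z}\Psi(\varpi_0,z_0)}{\varpi_0^2\,\rho(x_0)},
$$
where $x_0$ is a suitable point of the circle.
\end{Corollary}

Proof. On the circle $J\neq0$, so the circle lies in $\D$. At each of its points $B=0$ and $Ne_\phi=0$. Moreover $N$ maps the meridional plane to itself, with trace $0$ and determinant $\varpi_0^{-2}\det\nabla^2\Psi>0$. So the point is an elliptic null point with $n=e_\phi$.

In case a), take $\Omega=\tilde\Omega(\varpi_0,z_0)e_3$. The induction equation gives $B\cdot\nabla\tilde\Omega=0$. Differentiating at the circle shows that $\nabla\tilde\Omega$ is orthogonal to $E$, and hence zero. So $v$ and $\nabla v$ vanish there, and $\Omega\cdot n=0$.

In case b), $v=0$. The function $\Omega\cdot e_\phi$ has mean zero on the circle, so it vanishes at some point $x_0$. $\square$\\

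In case b) one also gets individual growing solutions, provided the steady state has the regularity of Definition \ref{Def.adm} and satisfies Assumption \ref{Ass}. The construction of $L$ in Theorem \ref{Th.sa} does not use axisymmetry, and applies with the centrifugal potential added to $\Phi$. The Coriolis term is a bounded perturbation, so the Cauchy problem is well posed and Duhamel's formula holds. By 2) and the uniform boundedness principle, for each $\beta<\sigma$ there is a solution for which $e^{-\beta t}\|\xi(t)\|$ is unbounded.\\

{\bf Historical Remarks}\\

Without rotation, the motion in Theorem \ref{Th.rot} is the kink of \cite{MT,Wright}. Pitts and Tayler \cite{PT} thought it unlikely that rotation suppresses it, except perhaps at large inclination. Braithwaite \cite{B07} explained his simulations by noting that a displacement parallel to the rotation axis feels no Coriolis force. In Step 1 the displacement need not be parallel to that axis, because the pressure absorbs the Coriolis force. Localized wave packets as a test of stability are taken from \cite{LH,FV}. The packets have short wavelength, so the theorem does not contradict the suppression seen in \cite{GR,LJ}, where there is dissipation or $m$ is small.

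Two cases remain open for poloidal fields all of whose extrema are degenerate: static stars for which \eqref{weak} fails, and rotating stars. We also do not know whether the constant $4$ in \eqref{quarter} can be lowered.

\begin{thebibliography}{99}
\bibitem{Becerra} L. Becerra, A. Reisenegger, J. A. Valdivia and M. Gusakov, MNRAS 517 (2022), 560; arXiv:2209.01042.
\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal and R. M. Kulsrud, Proc. Roy. Soc. London A 244 (1958), 17.
\bibitem{B07} J. Braithwaite, Astron. Astrophys. 469 (2007), 275; arXiv:0705.0185.
\bibitem{B09} J. Braithwaite, MNRAS 397 (2009), 763; arXiv:0810.1049.
\bibitem{FLS} P. Federbush, T. Luo and J. Smoller, Arch. Ration. Mech. Anal. 215 (2015), 611; arXiv:1402.0265.
\bibitem{FR} E. Flowers and M. A. Ruderman, Astrophys. J. 215 (1977), 302.
\bibitem{FV} S. Friedlander and M. M. Vishik, Chaos 5 (1995), 416.
\bibitem{FrR} E. Frieman and M. Rotenberg, Rev. Mod. Phys. 32 (1960), 898.
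\bibitem{GR} U. Geppert and M. Rheinhardt, Astron. Astrophys. 456 (2006), 639; arXiv:astro-ph/0606120.
\bibitem{Gusakov} M. E. Gusakov, L. Becerra, E. M. Kantor, A. Reisenegger and J. A. Valdivia, arXiv:2606.24607.
\bibitem{JM} J. Jang and T. Makino, Arch. Ration. Mech. Anal. 225 (2017), 873.
\bibitem{JSW} J. Jang, W. A. Strauss and Y. Wu, Physica D 397 (2019), 65; arXiv:2306.12553.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.
\bibitem{LJ} S. K. Lander and D. I. Jones, MNRAS 412 (2011), 1730; arXiv:1010.0614.
\bibitem{LMP} G. Laval, C. Mercier and R. Pellat, Nucl. Fusion 5 (1965), 156.
\bibitem{Lebovitz} N. R. Lebovitz, Astrophys. J. 142 (1965), 229 and 1257.
\bibitem{LH} A. Lifschitz and E. Hameiri, Phys. Fluids A 3 (1991), 2644.
\bibitem{Makino} T. Makino, On linear adiabatic perturbations of spherically symmetric gaseous stars governed by the Euler-Poisson equations, Kyoto J. Math. 63 (2023).
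\bibitem{MRA} P. Marchant, A. Reisenegger and T. Akg\"un, MNRAS 415 (2011), 2426; arXiv:1011.0661.
\bibitem{MT} P. Markey and R. J. Tayler, MNRAS 163 (1973), 77.
\bibitem{PT} E. Pitts and R. J. Tayler, MNRAS 216 (1985), 139.
\bibitem{Spruit} H. C. Spruit, Astron. Astrophys. 349 (1999), 189; arXiv:astro-ph/9907138.
\bibitem{VTG} W. van Assche, R. J. Tayler and M. Goossens, Astron. Astrophys. 109 (1982), 166.
\bibitem{Wright} G. A. E. Wright, MNRAS 162 (1973), 339.
\end{thebibliography}

\end{document}
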